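# Weak–strong uniqueness for compressible Navier–Stokes equations with degenerate viscosities, with and without the Bresch–Desjardins entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Noble and Vila proved weak–strong uniqueness for the compressible Navier–Stokes equations with viscosities $\mu=\mu_0\rho$, $\lambda=0$, among weak solutions satisfying the $\kappa$-entropy inequality. We extend their theorem to nonlinear Bresch–Desjardins (BD) viscosities and non-monotone pressures. We then show that the BD relation can be dropped, and the $\kappa$-entropy inequality replaced by the energy inequality, under a condition on the density gradient. In two dimensions this condition follows from the usual a priori bounds. Finally, we prove that the renormalized solutions of Lacroix-Violet and Vasseur satisfy the energy equality in two dimensions, and in three dimensions when $\gamma\le3$. For the two-dimensional viscous shallow-water system this gives weak–strong uniqueness with no energy or entropy inequality assumed.

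## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, consider

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\rho,\nabla u),\tag{1}
$$

where $\mathbb S(s,G)=\mu(s)(G+G^T)+\lambda(s)(\operatorname{tr}G)\,\mathrm{Id}$ and the viscosities vanish at vacuum.

### Known results

For constant viscosities, the energy inequality implies weak–strong uniqueness (Feireisl–Jin–Novotný [12]; see Feireisl [11] for non-monotone pressures). The proofs use an $H^1$ bound on $u$, which is lost when $\mu(0)=0$.

For degenerate viscosities, the existence theory rests on the BD relation [1]

$$
\lambda(s)=2\big(s\mu'(s)-\mu(s)\big).\tag{2}
$$

For $\mu=\mu_0\rho$, global weak solutions were constructed by Vasseur–Yu [19], Li–Xin [17] and Lacroix-Violet–Vasseur [15]. Bresch–Vasseur–Yu [5] treated a class containing $\mu=\rho^\alpha$ with $2/3<\alpha<4$.

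The best weak–strong uniqueness results I know for density-dependent viscosities are the following.

* Haspot [13] treats dimension one, with viscosity proportional to the pressure.
* Bresch–Noble–Vila [4] treat $\mu=\mu_0\rho$, $\lambda=0$, $p=a\rho^\gamma$. The weak solution must satisfy the $\kappa$-entropy inequality of Bresch–Desjardins–Zatorska [2].
* Bresch–Gisclon–Lacroix-Violet [3] treat a system with capillarity, for $\mu=\rho^\alpha$ satisfying (2), $\alpha\ge1$ and $\gamma\ge2\alpha-1$. See also [6, 9]. In capillary systems the energy itself controls a density gradient.
* Li–Lu–Shang [18] treat a planar MHD model in which it is the bulk viscosity that depends on the density.

The known criteria for energy equality with degenerate viscosity, such as [8, 20], assume more than the a priori bounds provide.

### What is new

1. **Theorem A** extends [4] to nonlinear BD viscosities in every dimension. It covers all the viscosity laws of [5], and $\mu=\rho^\alpha$ for every $\alpha\ge1-1/d$, which is the whole range where the viscous dissipation is nonnegative. There is no relation between $\alpha$ and $\gamma$, and the pressure may be non-monotone.
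2. **Theorem B** needs neither (2) nor the $\kappa$-entropy inequality. It gives stability in the ordinary relative energy, so the initial density gradients need not be close. The proof treats the near-vacuum region as a crack and uses a Korn inequality from fracture mechanics.
3. **Theorem C** proves the energy equality for all renormalized solutions in the sense of [15], for $d=2$ and for $d=3$, $\gamma\le3$.
4. **Corollary D** concludes that for the system of [4] in two dimensions, every renormalized solution coincides with the strong solution.

In three dimensions the gradient condition of Theorem B does not follow from the known bounds. I do not know whether the $\kappa$-entropy inequality can be removed there without such a condition. No new existence theorem is claimed.

## 2. Definitions and results

We write $(\nabla u)_{ij}=\partial_ju_i$, $(\operatorname{div}M)_i=\sum_j\partial_jM_{ij}$ and $L^kX=L^k(0,T;X)$. Integrals without a domain are over $\mathbb T^d$.

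Let $\Pi_1,\Pi_2,\Pi_3$ be the orthogonal projections onto trace-free symmetric matrices, multiples of $\mathrm{Id}$, and antisymmetric matrices. Put

$$
m_1=m_3=2\mu,\qquad m_2=2\mu+d\lambda,\qquad \nu=\mu+|\lambda|.
$$

Then $\mathbb S(s,G)=m_1(s)\Pi_1G+m_2(s)\Pi_2G$.

**Standing assumptions.**

* $\mu,\lambda\in C[0,\infty)\cap C^1(0,\infty)$ vanish at $0$. On $(0,\infty)$ we have $\mu>0$, and $m_2$ is either positive or identically zero.
* $p=\pi+q$, where $\pi(s)=as^\gamma$, $a>0$, $\gamma>1$, and $q\in C_c^2(0,\infty)$ is arbitrary.

Set $H=\pi/(\gamma-1)$ and $Q(s)=s\int_0^sq(\tau)\tau^{-2}d\tau$. Let $\mathcal X$ be the set of $C^1$ functions on $[0,\infty)$ that vanish near $0$ and are constant near $\infty$.

**Weak solutions.** Let $\rho_0\ge0$ and $\rho_0^\gamma+\rho_0|u_0|^2\in L^1$. A weak solution consists of $\rho\ge0$, $u$, and a matrix field $G$ representing $\nabla u$. We take $u=0$ and $G=0$ on $\{\rho=0\}$, and require:

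* **(W1)** $\rho^\gamma+\rho|u|^2+\nu(\rho)\in L^\infty L^1$, and $m_j(\rho)|\Pi_jG|^2\in L^1L^1$ for $j=1,2,3$.
* **(W2)** For each $\chi\in\mathcal X$ and a.e. $t$, we have $\chi(\rho)\in H^1$, $\chi(\rho)u\in W^{1,1}$ and $\nabla(\chi(\rho)u)=\chi(\rho)G+u\otimes\nabla\chi(\rho)$.
* **(W3)** System (1), with stress $\mathbb S(\rho,G)$, holds in distributions on $[0,T)\times\mathbb T^d$ with data $(\rho_0,\rho_0u_0)$. If $q\not\equiv0$, we also require this instance of the renormalized mass equation: $\big[\int Q(\rho)\big]_0^t=-\int_0^t\!\int q(\rho)\operatorname{tr}G$ for a.e. $t$.

**BD bounds.** Assume (2). Then $s\mu'\ge(1-1/d)\mu>0$, since $m_2\ge0$. The BD bounds are

$$
\begin{gathered}
2\nabla\mu(\rho)=\rho z\quad\text{with }\sqrt\rho\,z\in L^\infty L^2,\qquad \mu(\rho)u\in L^1L^1,\\
\nabla(\mu(\rho)u)=\mu(\rho)G+u\otimes\nabla\mu(\rho).
\end{gathered}\tag{3}
$$

The last identity is how the velocity gradient is defined in [5, 15].

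Conditions (3) and (W1) imply (W2). Indeed, $\chi(\rho)$ and $(\chi/\mu)(\rho)$ are bounded Lipschitz $C^1$ functions of $\mu(\rho)$, and $\nabla\chi(\rho)=\frac{\chi'}{2\mu'}(\rho)\,\rho z\in L^2$. Now apply the product rule to $(\chi/\mu)(\rho)\cdot\mu(\rho)u$. Here and below, the product rule holds for $f,g\in W^{1,1}$ whenever $fg$ and $f\nabla g+g\nabla f$ are integrable.

**Entropy inequalities.** For $0\le\kappa<1$, let $(E_\kappa)$ denote the following inequality, required for a.e. $t$:

$$
\begin{aligned}
&\Big[\int \tfrac{1-\kappa}2\rho|u|^2+\tfrac\kappa2\rho|u+z|^2+H(\rho)+Q(\rho)\Big]_0^t\\
&\quad+\int_0^t\!\!\int_{\{\rho>0\}}\Big((1-\kappa)\,\mathbb S(\rho,G):G+2\kappa\mu(\rho)|\Pi_3G|^2+\kappa\frac{p'(\rho)}{2\mu'(\rho)}\rho|z|^2\Big)\le0 .
\end{aligned}
$$

Thus $(E_0)$ is the usual energy inequality. It involves neither $z$ nor (2).

For $0<\kappa<1$, a *$\kappa$-entropy solution* is a weak solution that satisfies (3), $(E_\kappa)$ and, as in [5],

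$$
\partial_t\mu(\rho)+\operatorname{div}(\mu(\rho)u)+\tfrac12\lambda(\rho)\operatorname{tr}G=0,\qquad \mu(\rho)|_{t=0}=\mu(\rho_0).\tag{4}
$$

Here $2\nabla\mu(\rho_0)=\rho_0z_0$ with $\sqrt{\rho_0}z_0\in L^2$. For $\mu=\mu_0\rho$, (4) is the mass equation and $(E_\kappa)$ is the inequality of [4], because

$$(1-\kappa)|u|^2+\kappa|u+z|^2=|u+\kappa z|^2+\kappa(1-\kappa)|z|^2.$$

**Strong solutions.** A strong solution is a solution $(r,U)$ of (1) with

$$
r,\ 1/r,\ U\in L^\infty L^\infty,\qquad r\in L^2W^{1,\infty},\qquad U\in L^1W^{2,\infty}.
$$

By interpolation, $U\in L^2W^{1,\infty}$. By the equations, $\partial_tr,\partial_tU\in L^1L^\infty$.

Write $H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r)$ and

$$
w=u-U,\qquad \Gamma=G-\nabla U,\qquad Z=\frac{2\nabla\mu(r)}r,\qquad \zeta=z-Z,
$$

$$
\mathcal E_\kappa=\int\Big(\tfrac{1-\kappa}2\rho|w|^2+\tfrac\kappa2\rho|w+\zeta|^2+H(\rho|r)\Big).
$$

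**Theorem A.** *Assume (2), $\mu\in C^2(0,\infty)$, and $s\mu'(s)\le C(\mu(s)+s^\gamma)$ for $s\ge1$. Let $(\rho,u)$ be a $\kappa$-entropy solution for some $\kappa\in(0,1)$. Let $(r,U)$ be a strong solution with $r\in L^1W^{2,\infty}$. Then for a.e. $t$,*

$$
\mathcal E_\kappa(t)\le\mathcal E_\kappa(0)\exp\Big(C\int_0^t\big(1+\|\nabla U\|_\infty^2+\|\nabla^2U\|_\infty+\|\nabla^2r\|_\infty\big)\Big).
$$

*The constant depends on the weak solution only through an upper bound for its mass. In particular, equal initial data give $(\rho,u)=(r,U)$.*

**Theorem B.** *Do not assume (2). Assume $m_2>0$ on $(0,\infty)$ and $\inf_{s\ge1}\min(m_1,m_2)>0$. Let $(\rho,u)$ be a weak solution satisfying $(E_0)$, and let $(r,U)$ be a strong solution with $\nabla r$ bounded. Assume one of the following:*

* *(i) $\nu(s)\le C(1+s^\gamma)$;*
* *(ii) $\nu$ grows at most polynomially, and $(\rho^\beta-1)_+\in L^\infty W^{1,d}$ for some $\beta>0$.*

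*Suppose that for some $0<s_0<s_1<\inf r$, the truncation $\rho_*=\min(\max(\rho,s_0),s_1)$ satisfies*

$$
\Theta:=\big(1+\|U\|_{W^{2,\infty}}\big)^2\big(1+\|\nabla\rho_*\|_{L^d}^{d/(d-1)}\big)\in L^1(0,T).\tag{5}
$$

*Then $\mathcal E_0(t)\le\mathcal E_0(0)\exp\big(C\int_0^t\Theta\big)$ for a.e. $t$. The constant depends on the weak solution only through bounds for its mass and for the norm in (ii). In particular, equal initial data give $(\rho,u)=(r,U)$.*

If $d=2$, $U\in L^2W^{2,\infty}$ and $\nu$ grows polynomially, then (ii) and (5) both hold as soon as $\rho^\beta\in L^\infty H^1$ for some $\beta>0$. For $\mu=\rho^\alpha$ with $\alpha>1/2$, this is the BD bound (3), with $\beta=\alpha-\frac12$.

If $d=3$ and $U$ is smooth, (5) says $\nabla\rho_*\in L^{3/2}L^3$. This concerns only one band of density values, which may be arbitrarily thin.

**Renormalized solutions.** Let $\mu=\mu_0\rho$, $\lambda=0$, $p=a\rho^\gamma$. A weak solution is *renormalized* if it satisfies (3), if $\rho^{\gamma/2}\in L^2H^1$, and if for every $\varphi\in C_c^\infty(\mathbb R^d)$

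$$
\partial_t(\rho\varphi(u))+\operatorname{div}\big(\rho\varphi(u)u-\mathbb S(\rho,G)\varphi'(u)\big)+\varphi'(u)\cdot\nabla p(\rho)=R_\varphi\tag{6}
$$

in $(0,T)\times\mathbb T^d$. Here $R_\varphi$ is a measure of total variation at most $C\|\varphi''\|_\infty$, with $C$ independent of $\varphi$. No energy or entropy inequality is part of this definition.

By [15, Theorem 1.1] with zero capillarity, global renormalized solutions exist for $d=2,3$, every $\gamma>1$, and all finite-energy data with $\sqrt{\rho_0}\in H^1$.

**Theorem C.** *Let $d=2$ and $\gamma>1$, or $d=3$ and $1<\gamma\le3$. Every renormalized solution satisfies, for a.e. $t$,*

$$
\int\Big(\tfrac12\rho|u|^2+H(\rho)\Big)(t)+\int_0^t\!\!\int\mathbb S(\rho,G):G=\int\Big(\tfrac12\rho_0|u_0|^2+H(\rho_0)\Big).
$$

**Corollary D.** *Let $d=2$, $\mu=\mu_0\rho$, $\lambda=0$ and $p=a\rho^\gamma$ with $\gamma>1$. Let $(r,U)$ be a strong solution with $\nabla r$ bounded and $U\in L^2W^{2,\infty}$. Then every renormalized solution with the same initial data equals $(r,U)$.*

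*Proof.* Theorem C gives $(E_0)$, and (3) gives $\sqrt\rho\in L^\infty H^1$. Apply Theorem B(ii) with $\beta=1/2$. ∎

## 3. The relative entropy inequality

This section follows the method of [12, 4], with $q$ treated as in [11]. Put $y_1=y_2=w$, $y_3=w+\zeta$ and $\Sigma_j=m_j(r)\Pi_j\nabla U$. For a function $f$ of the density, put $\ell_f=f'/(2\mu')$. Define

$$
\begin{aligned}
\mathcal D_j&=\int m_j(\rho)|\Pi_j\Gamma|^2,\\
I_j&=-\int\Big(m_j(\rho)\Pi_j\nabla U:\Gamma+\frac\rho r\operatorname{div}\Sigma_j\cdot y_j\Big),\\
I_q&=\int\Big(q(\rho)\operatorname{tr}\Gamma+\frac\rho r\nabla q(r)\cdot w\Big),\\
J&=\int\Big(\rho\,\ell_p(\rho)|z|^2+p(\rho)\operatorname{div}Z-\rho\,\ell_p(r)Z\cdot\zeta\Big),\\
R&=-\int\Big((1-\kappa)\rho\,w\cdot(\nabla U)w+\kappa\rho\,y_3\cdot(\nabla U+\nabla Z)w+(\gamma-1)H(\rho|r)\operatorname{div}U\Big).
\end{aligned}
$$

The first integrand in $J$ is zero on the vacuum set. Terms with a factor $\kappa$ are omitted when $\kappa=0$.

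**Lemma 1.** *In the setting of Theorem A, or of Theorem B with $\kappa=0$, for a.e. $t$,*

$$
\mathcal E_\kappa(t)\le\mathcal E_\kappa(0)+\int_0^t\Big((1-\kappa)\sum_{j=1}^2(I_j-\mathcal D_j)+\kappa(I_3-\mathcal D_3-J)+I_q+R\Big).\tag{7}
$$

*Proof.* Suppose first that $\kappa>0$. Taking the gradient of (4) and using (3) gives

$$
\partial_t(\rho z)+\operatorname{div}(\rho z\otimes u)+\operatorname{div}\big(2\mu(\rho)G^T+\lambda(\rho)\operatorname{tr}G\,\mathrm{Id}\big)=0.
$$

Hence $\partial_t(\rho b)+\operatorname{div}(\rho b\otimes u)=\operatorname{div}\mathcal T$ holds for both pairs

$$
(b,\mathcal T)=\big(u,\ \mathbb S(\rho,G)-p(\rho)\mathrm{Id}\big),\qquad (b,\mathcal T)=\big(u+z,\ 2\mu(\rho)\Pi_3G-p(\rho)\mathrm{Id}\big).
$$

When $\kappa=0$, only the first pair is used. The corresponding quantities $(\bar b,\bar{\mathcal T})$ of the strong solution satisfy $r(\partial_t\bar b+(\nabla\bar b)U)=\operatorname{div}\bar{\mathcal T}$.

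The functions $\bar b$, $|\bar b|^2$ and $H'(r)$ are bounded, and their first derivatives in $(t,x)$ lie in $L^1L^\infty$. For $\bar b=U+Z$, this follows from $\partial_t\nabla r=-\nabla\operatorname{div}(rU)\in L^1L^\infty$, which also shows that $\nabla r$ and $Z$ are bounded.

All fluxes lie in $L^\infty L^1$, except the viscous ones, which lie in $L^2L^1$. The viscous fluxes are paired only with $\nabla U\in L^2L^\infty$, because $Z$ and its mollifications are gradients. So these functions are admissible test functions, by mollification and dominated convergence.

Test the equation for $b$ with $\bar b$, and the mass equation with $|\bar b|^2/2$:

$$
\Big[\int\rho\big(\tfrac12|\bar b|^2-b\cdot\bar b\big)\Big]_0^t=\int_0^t\!\!\int\Big(\mathcal T:\nabla\bar b-\frac\rho r(b-\bar b)\cdot\operatorname{div}\bar{\mathcal T}-\rho(b-\bar b)\cdot(\nabla\bar b)w\Big).\tag{8}
$$

Next test the mass equation with $H'(r)$. Since $(\partial_t+U\cdot\nabla)H'(r)=-\pi'(r)\operatorname{div}U$ and $\frac d{dt}\int\pi(r)=\int(\pi(r)-r\pi'(r))\operatorname{div}U$, we get

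$$
\Big[\int\pi(r)-\rho H'(r)\Big]_0^t=\int_0^t\!\!\int\Big(\big(\pi(r)+\pi'(r)(\rho-r)\big)\operatorname{div}U-\frac\rho r\,w\cdot\nabla\pi(r)\Big).\tag{9}
$$

Eliminate $Q$ from $(E_\kappa)$ using (W3). Then add (9), and add (8) for the two pairs with weights $1-\kappa$ and $\kappa$. This gives (7), in view of

$$
H(\rho|r)=H(\rho)-\rho H'(r)+\pi(r),\qquad \pi=(\gamma-1)H,\qquad \nabla p(r)=r\,\ell_p(r)Z.\qquad∎
$$

Given $0<s_1<\inf r$ and $M>\sup r$, define at each time

$$N=\{\rho<s_1\}\cup\{\rho>M\}.$$

Strict convexity and the growth of $H$ give

$$
|\rho-r|^2\,\mathbf 1_{N^c}+(1+\rho^\gamma)\,\mathbf 1_N\le C\,H(\rho|r).\tag{10}
$$

We always take $M\ge\max(1,2\int\rho_0)$. Then $|\{\rho>M\}|\le\frac12$ by conservation of mass.

## 4. Proof of Theorem A

Choose $s_1$ and $M$ so that also $\operatorname{supp}q\subset[s_1,M]$. Fix $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[s_1,M]$. Write $\mathcal E=\mathcal E_\kappa$ and

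$$k(t)=1+\|\nabla U\|_\infty^2+\|\nabla^2U\|_\infty+\|\nabla^2r\|_\infty\in L^1(0,T).$$

Since $0<\kappa<1$, we have $\int\rho(|w|^2+|\zeta|^2)\le C\mathcal E$. Also, $Z$ is bounded and $\|\nabla Z\|_\infty+\|\Sigma_j\|_{W^{1,\infty}}\le Ck$. In particular, $|R|\le Ck\mathcal E$. We estimate the other terms of (7) at a fixed time.

**Step 1: large densities.** The function $(\mu(\rho)-\mu(M))_+$ vanishes on at least half of the torus. Poincaré's inequality in $W^{1,1}$ and (10) give

$$
\int(\mu(\rho)-\mu(M))_+\le C\int_{\{\rho>M\}}\rho|z|\le C\int\rho|\zeta|^2+C\int_N\rho\le C\mathcal E .
$$

By (2) and the growth assumption, $\nu(s)\le C(1+\mu(s)+s^\gamma)$. Hence

$$
\int_N\nu(\rho)\le C\mathcal E.\tag{11}
$$

**Step 2: viscous terms.** We claim that for $j=1,2,3$,

$$
\int\Big(\chi(\rho)\Sigma_j:\Gamma+\operatorname{div}\big(\chi(\rho)\Sigma_j\big)\cdot y_j\Big)=0.\tag{12}
$$

With $w$ in place of $y_j$, this follows from (W2) by integrating $\Sigma_j:\nabla(\chi(\rho)w)$ by parts. For $j=3$ it remains to show that $\int\operatorname{div}(\chi(\rho)\Sigma_3)\cdot\zeta=0$.

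Choose $\theta\in\mathcal X$ with $\theta'(s)=2\mu'(s)/s$ on $\operatorname{supp}\chi$. On $\{\rho\in\operatorname{supp}\chi\}$ we have $\zeta=\nabla(\theta(\rho)-\theta(r))$. Outside this set, $\operatorname{div}(\chi(\rho)\Sigma_3)$ vanishes a.e. The matrix $\chi(\rho)\Sigma_3$ is antisymmetric and belongs to $H^1$, so its divergence is orthogonal to gradients of $H^1$ functions. This proves (12).

Adding (12) to $I_j$ gives

$$
\begin{aligned}
I_j={}&\int\big(\chi(\rho)m_j(r)-m_j(\rho)\big)\Pi_j\nabla U:\Pi_j\Gamma\\
&+\int\Big(\chi(\rho)-\frac\rho r\Big)\operatorname{div}\Sigma_j\cdot y_j+\int\big(\Sigma_j\nabla\chi(\rho)\big)\cdot y_j .
\end{aligned}
$$

If $m_j\equiv0$, then $I_j=0$. Otherwise $m_j$ is bounded below on $\operatorname{supp}\chi$. Considering $N$ and $N^c$ separately and using (10), we obtain

$$
\begin{aligned}
|\chi(\rho)m_j(r)-m_j(\rho)|^2&\le C\,m_j(\rho)\big(H(\rho|r)+\nu(\rho)\mathbf 1_N\big),\\
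|\chi(\rho)-\rho/r|^2&\le C\rho\,H(\rho|r),\\
|\nabla\chi(\rho)|&\le C\rho|z|\mathbf 1_N\le C\rho\,(|\zeta|+\mathbf 1_N).
\end{aligned}
$$

By Cauchy–Schwarz, (10) and (11),

$$
I_j\le C\|\nabla U\|_\infty(\mathcal E\mathcal D_j)^{1/2}+Ck\mathcal E\le\mathcal D_j+Ck\mathcal E .
$$

**Step 3: pressure terms.** Suppose $f'\in C_c^1(0,\infty)$. Then $\ell_f$ is bounded and Lipschitz, and $\nabla f(\rho)=\rho\,\ell_f(\rho)z$. By (10),

$$
\int\rho\,|\ell_f(\rho)z-\ell_f(r)Z|^2\le C\int\rho\big(|\zeta|^2+\min(1,|\rho-r|^2)\big)\le C\mathcal E.\tag{13}
$$

Since $q\in\mathcal X$, (W2) gives $\int q(\rho)\operatorname{tr}\Gamma=-\int w\cdot\nabla q(\rho)$. Therefore

$$
I_q=-\int\rho\big(\ell_q(\rho)z-\ell_q(r)Z\big)\cdot w\le C\mathcal E.
$$

To estimate $J$, split $p=p_1+p_2$ with $p_1(s)=p(s_1)+\int_{s_1}^s\chi p'$. The function $p_2$ vanishes on $[s_1,M]$, so $|p_2(\rho)|\le CH(\rho|r)$. Moreover $p_2'=(1-\chi)\pi'\ge0$. Drop the nonnegative term $\rho\,\ell_{p_2}(\rho)|z|^2$ and integrate $p_1(\rho)\operatorname{div}Z$ by parts. By (13),

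$$
J\ge\int\rho\big(\ell_{p_1}(\rho)z-\ell_{p_1}(r)Z\big)\cdot\zeta+\int p_2(\rho)\operatorname{div}Z\ge-Ck\mathcal E .
$$

Now (7) gives $\mathcal E(t)\le\mathcal E(0)+C\int_0^tk\mathcal E$. Since $\mathcal E\in L^\infty(0,T)$, Gronwall's lemma finishes the proof. ∎

## 5. Proof of Theorem B

The cutoff in Step 2 produces the term $\nabla\chi(\rho)$, which $\mathcal E_0$ does not control. We therefore replace $\chi(\rho)w$ by an $H^1$ field that agrees with $w$ outside a set of measure $O(\mathcal E_0)$.

Write $e(f)$ for the symmetric gradient and $J_f$ for the jump set of $f$. The space $GSBD^2$ consists of generalized special functions of bounded deformation with $e(f)\in L^2$ and $\mathcal H^{d-1}(J_f)<\infty$. We use the following result, whose planar version goes back to Conti–Focardi–Iurlano [10].

**Theorem (Cagnetti–Chambolle–Scardia [7]).** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. There is $c=c(\Omega)$ such that for every $g\in GSBD^2(\Omega)$ there are a set $\omega\subset\Omega$ and $h\in H^1(\Omega;\mathbb R^d)$ with*

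$$
h=g\ \text{ a.e. in }\Omega\setminus\omega,\qquad|\omega|\le c\,\mathcal H^{d-1}(J_g)^{d/(d-1)},\qquad\int_\Omega|e(h)|^2\le c\int_\Omega|e(g)|^2 .
$$

**Lemma 2.** *Let $A\subset\mathbb T^d$ have finite perimeter, and put $\delta=|A|+\operatorname{Per}(A)^{d/(d-1)}$. Let $f\in W^{1,1}(\mathbb T^d;\mathbb R^d)$ with $f,e(f)\in L^2(A^c)$. Then there are a set $B\supset A$ and $\tilde f\in H^1(\mathbb T^d;\mathbb R^d)$ such that $\tilde f=f$ and $\nabla\tilde f=\nabla f$ a.e. outside $B$, and*

$$
|B|\le C_d\,\delta,\qquad\|\tilde f\|_{H^1}^2\le C_d\int_{A^c}\big(|f|^2+|e(f)|^2\big).
$$

*Proof.* We may assume that $\delta$ is smaller than a dimensional constant. Otherwise take $B=\mathbb T^d$ and $\tilde f=0$.

Lift $f$ and $A$ periodically, and let $\Omega=(-1,2)^d$ and $g=f\mathbf 1_{A^c}$. On almost every line in any given direction, $f$ is absolutely continuous and $\mathbf 1_{A^c}$ has finitely many jumps in $\Omega$, all on the reduced boundary of $A$. Hence $g\in GSBD^2(\Omega)$, with $e(g)=e(f)\mathbf 1_{A^c}$ and $\mathcal H^{d-1}(J_g)\le3^d\operatorname{Per}(A)$.

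Take $\omega$ and $h$ from the theorem, and put $\omega'=\omega\cup(A\cap\Omega)$. Then $|\omega'|\le C\delta$, and $h=f$ on $\Omega\setminus\omega'$. Korn's inequality and the embedding $H^1\subset L^{2d/(d-1)}$ give

$$
\|h\|_{H^1(\Omega)}\le C\big(\|e(h)\|_{L^2(\Omega)}+\|f\|_{L^2(\Omega\setminus\omega')}\big)+C|\omega'|^{1/(2d)}\|h\|_{H^1(\Omega)} .
$$

For small $\delta$ the last term is absorbed.

Choose $\eta\in C_c^\infty(\Omega)$ with $\sum_{n\in\mathbb Z^d}\eta(\cdot+n)=1$. Set $\tilde f=\sum_n(\eta h)(\cdot+n)$, and let $B$ be the projection of $\omega'$ to the torus. Then $\tilde f=f$ outside $B$, and both bounds hold. Finally, two $W^{1,1}$ functions have equal gradients a.e. on the set where they agree. ∎

*Proof of Theorem B.* Define $N$ using the number $s_1$ of the theorem. Write

$$
\mathcal E=\mathcal E_0,\qquad\mathcal D=\mathcal D_1+\mathcal D_2,\qquad K=1+\|U\|_{W^{2,\infty}},\qquad\Lambda=1+\|\nabla\rho_*\|_{L^d}^{d/(d-1)} .
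$$

Then $\Theta=K^2\Lambda$ and $|R|\le CK\mathcal E$. We work at a fixed time.

**Step 1: the bound (11) holds.** In case (i) it follows from (10).

In case (ii), choose $n\ge2$ with $\nu(s)\le C(1+s^{\beta n})$. Put $f=(\rho^\beta-M^\beta)_+$, which vanishes on at least half of the torus. The Sobolev–Poincaré and Hölder inequalities give

$$
\|f\|_{L^n}\le C\|\nabla f\|_{L^{nd/(n+d)}}\le C\|\nabla f\|_{L^d}\,|\{\rho>M\}|^{1/n}.
$$

So $\int_N\nu(\rho)\le C|N|+C\int f^n\le C|N|\le C\mathcal E$.

**Step 2: extension across the low-density region.** The gradient $\nabla\rho_*$ vanishes a.e. outside $N$. By the coarea formula and Hölder's inequality,

$$
\int_{s_0}^{s_1}\operatorname{Per}(\{\rho\le s\})\,ds=\int|\nabla\rho_*|\le\|\nabla\rho_*\|_{L^d}\,|N|^{(d-1)/d}.
$$

Hence for some $s\in(s_0,s_1)$, the set $A=\{\rho\le s\}\subset N$ satisfies

$$
|A|+\operatorname{Per}(A)^{d/(d-1)}\le C\Lambda|N|\le C\Lambda\mathcal E .
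$$

Take $\chi\in\mathcal X$ equal to $1$ on $[s_0,\infty)$. By (W2), $\chi(\rho)w\in W^{1,1}$. Almost everywhere on $A^c$, this field equals $w$ and has gradient $\Gamma$. On $A^c$ the functions $\rho$, $m_1(\rho)$ and $m_2(\rho)$ are bounded below by a positive constant.

Apply Lemma 2 to $\chi(\rho)w$, and enlarge the exceptional set by $N$. We obtain $\tilde w\in H^1$ and a set $B\supset N$ with

$$
\tilde w=w,\quad\nabla\tilde w=\Gamma\quad\text{a.e. on }B^c,\qquad\|\tilde w\|_{H^1}^2\le C(\mathcal E+\mathcal D),\tag{14}
$$

and $|B|\le C\Lambda\mathcal E$. Since $\rho\le M$ on $B\setminus N$, (10) and (11) give

$$
\int_B\big(1+\rho+\nu(\rho)\big)\le C\Lambda\mathcal E.\tag{15}
$$

**Step 3: the remainder.** Define the symmetric matrices $\sigma(s)=\mathbb S(s,\nabla U)-q(s)\mathrm{Id}$ and $\Sigma=\sigma(r)$. Then $\|\Sigma\|_{W^{1,\infty}}\le CK$, and

$$
I:=I_1+I_2+I_q=-\int\Big(\sigma(\rho):\Gamma+\frac\rho r\operatorname{div}\Sigma\cdot w\Big).
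$$

Add the identity $\int(\Sigma:\nabla\tilde w+\operatorname{div}\Sigma\cdot\tilde w)=0$ and use (14):

$$
\begin{aligned}
I={}&-\int_{B^c}\Big((\sigma(\rho)-\sigma(r)):\Gamma+\frac{\rho-r}r\operatorname{div}\Sigma\cdot w\Big)\\
&-\int_B\Big(\sigma(\rho):\Gamma+\frac\rho r\operatorname{div}\Sigma\cdot w\Big)+\int_B\big(\Sigma:\nabla\tilde w+\operatorname{div}\Sigma\cdot\tilde w\big).
\end{aligned}
$$

Each of the three integrals is bounded in absolute value by $CK(\Lambda\mathcal E)^{1/2}(\mathcal E+\mathcal D)^{1/2}$:

* On $B^c$ we have $s_1\le\rho\le M$, so $|\sigma(\rho)-\sigma(r)|\le CK|\rho-r|$. Use (10) and (14).
* Since $q^2/m_2$ is bounded, $|\sigma(\rho):\Gamma|\le CK(1+\nu(\rho))^{1/2}(\mathbb S(\rho,\Gamma):\Gamma)^{1/2}$. Also $\int_B\rho|w|\le(\int_B\rho)^{1/2}(2\mathcal E)^{1/2}$. Use (15).
* The last integral is at most $CK|B|^{1/2}\|\tilde w\|_{H^1}$. Use (14) and (15).

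By Young's inequality, $I\le\mathcal D+C\Theta\mathcal E$ for a.e. $t$. This bound does not involve $B$ or $\tilde w$, so their measurability in time is not needed. Now (7) gives $\mathcal E(t)\le\mathcal E(0)+C\int_0^t\Theta\mathcal E$, and Gronwall's lemma applies. ∎

## 6. Proof of Theorem C

We prove a chain rule for a bounded truncation of $u$, whose defect measure in (6) is small. We use density-weighted (Favre) averages, as Leslie and Shvydkoy do in [16]. Square integrability of the pressure plays a role similar to that in Kukavica's criterion [14] for incompressible flow. Here its weighted form follows from the a priori bounds.

We may assume $\int\rho_0>0$. By (3) and (W1), $\sqrt\rho\in L^\infty H^1$ and $\sqrt\rho\,G\in L^2L^2$. Fix $\phi_k\in C_c^\infty(0,\infty)$ with $0\le\phi_k\uparrow1$ on $(0,\infty)$.

**Step 1: the pressure.** We have $\rho^{\gamma/2}\in L^\infty L^2\cap L^2H^1\subset L^{2+4/d}_{t,x}$. The hypothesis on $\gamma$ gives $2\gamma-1\le\gamma(1+2/d)$, so $p(\rho)/\sqrt\rho\in L^2_{t,x}$. Therefore $p(\rho)G\in L^1_{t,x}$, and

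$$
\mathbb S(\rho,G)-p(\rho)\mathrm{Id}=\sqrt\rho\,F,\qquad F\in L^2_{t,x},\quad F=0\text{ on }\{\rho=0\}.
$$

By (3), $\partial_t\rho=-\rho\operatorname{tr}G-u\cdot\nabla\rho\in L^1_{t,x}$. Thus $\rho\in W^{1,1}_{t,x}\cap C([0,T];L^1)$.

Put $\psi_k(s)=\int_0^s\phi_k(\tau)p(\tau)\tau^{-2}d\tau\in\mathcal X$. The chain and product rules give

$$
\partial_t\big(\rho\psi_k(\rho)\big)+\operatorname{div}\big(\psi_k(\rho)\rho u\big)=-\phi_k(\rho)p(\rho)\operatorname{tr}G .
$$

Integrate and let $k\to\infty$. Since $s\psi_k(s)\uparrow H(s)$,

$$
\Big[\int H(\rho)\Big]_0^t=-\int_0^t\!\!\int p(\rho)\operatorname{tr}G.\tag{16}
$$

**Step 2: truncation.** For $g\in C_c^\infty(\mathbb R^d)$, and for $b(s)=s$ or $b=p$,

$$
\nabla\big(b(\rho)g(u)\big)=b(\rho)\,G^Tg'(u)+g(u)\nabla b(\rho).\tag{17}
$$

To see this, first replace $b$ by $b_k(s)=\int_0^s\phi_kb'$, which lies in $\mathcal X$. Then $b_k(\rho)g(u)=b_k(\rho)g(\chi(\rho)u)$ for any $\chi\in\mathcal X$ equal to $1$ on $\operatorname{supp}b_k$. So (17) for $b_k$ follows from (W2). Let $k\to\infty$ by dominated convergence, using that $b(\rho)G$ and $\nabla b(\rho)$ are integrable and vanish a.e. on $\{\rho=0\}$.

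Choose $\eta\in C_c^\infty(\mathbb R^d)$ with $0\le\eta\le1$ and $\eta=1$ on the unit ball. Let $\varphi_n(\xi)=\xi\,\eta(\xi/n)$. Its Jacobian matrix $\varphi_n'$ is bounded uniformly in $n$, and $|\varphi_n''|\le C/n$. Put

$$
f=\varphi_n(u),\qquad G_n=\varphi_n'(u)G,\qquad F_n=\varphi_n'(u)F .
$$

Apply (6) to each component $\varphi$ of $\varphi_n$. By (17),

$$\varphi'(u)\cdot\nabla p=\operatorname{div}(p\,\varphi'(u))-p\,\varphi''(u):G,$$

and the last term is $O(1/n)$ in $L^1_{t,x}$. We obtain

$$
\partial_t(\rho f)+\operatorname{div}(\rho f\otimes u)=\operatorname{div}(\sqrt\rho\,F_n)+R_n,\qquad\|R_n\|_{\mathcal M}\le C/n.\tag{18}
$$

In addition, (17) and the kinetic energy bound give

$$
\nabla(\rho f)=\rho G_n+f\otimes\nabla\rho,\qquad\|\rho f-\rho u\|_{L^\infty L^1}\le C/n.\tag{19}
$$

**Step 3: weighted mollification.** Fix $n$. Let $h^\varepsilon$ denote convolution in $x$ with the heat kernel of the torus. Then $\rho^\varepsilon\ge c_\varepsilon>0$. Define

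$$
f_\varepsilon=\frac{(\rho f)^\varepsilon}{\rho^\varepsilon},\qquad P_\varepsilon h=\frac{(\sqrt\rho\,h)^\varepsilon}{\sqrt{\rho^\varepsilon}} .
$$

We have $|f_\varepsilon|\le\|f\|_\infty$, and $f_\varepsilon\to f$ a.e. on $\{\rho>0\}$.

Let $h\in L^2_{t,x}$ vanish on $\{\rho=0\}$. By Cauchy–Schwarz, $|P_\varepsilon h|^2\le(|h|^2)^\varepsilon$. It follows that $P_\varepsilon h\to h$ a.e.: on $\{\rho>0\}$ by Lebesgue differentiation, and on $\{\rho=0\}$ by this bound. The same bound gives uniform integrability. Hence

$$P_\varepsilon h\to h,\qquad f_\varepsilon\otimes P_\varepsilon h\to f\otimes h\qquad\text{in }L^2_{t,x}.$$

Using (19), we deduce two limits in $L^2_{t,x}$:

$$
X_\varepsilon:=\sqrt{\rho^\varepsilon}\,\nabla f_\varepsilon=P_\varepsilon(\sqrt\rho\,G_n)+2P_\varepsilon(f\otimes\nabla\sqrt\rho)-2f_\varepsilon\otimes P_\varepsilon(\nabla\sqrt\rho)\longrightarrow\sqrt\rho\,G_n,
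$$

$$
Y_\varepsilon:=P_\varepsilon F_n-P_\varepsilon(f\otimes\sqrt\rho\,u)+f_\varepsilon\otimes P_\varepsilon(\sqrt\rho\,u)\longrightarrow F_n .
$$

**Step 4: the chain rule.** For $L>0$ let

$$\Phi(\xi)=L^2\Big(\sqrt{1+|\xi|^2/L^2}-1\Big),\qquad \Psi(s,\xi)=s\,\Phi(\xi/s).$$

Then $|\Phi'|\le L$, and $\Phi''$ is bounded uniformly in $L$. The function $\Psi$ is smooth for $s>0$, is $L$-Lipschitz in $\xi$, and satisfies $0\le\Psi\le L|\xi|$.

For fixed $x$, the function $t\mapsto\rho^\varepsilon$ is Lipschitz. By (18), $t\mapsto(\rho f)^\varepsilon$ has bounded variation. Apply the one-dimensional BV chain rule to $\Psi(\rho^\varepsilon,(\rho f)^\varepsilon)$ on $(0,t)$, and integrate in $x$. There are three contributions.

* Since $\partial_s\Psi=\Phi(f_\varepsilon)-f_\varepsilon\cdot\Phi'(f_\varepsilon)$ and $\partial_\xi\Psi=\Phi'(f_\varepsilon)$, integration by parts turns the divergence terms into $-\int_0^t\!\int(\Phi''(f_\varepsilon)X_\varepsilon):Y_\varepsilon$.
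* The measure $R_n$, including any jumps in time, contributes at most $L\|R_n\|_{\mathcal M}$.
* By (19), the one-sided limits of $(\rho f)^\varepsilon$ at $0$ and $t$ are within $C/n$ in $L^1$ of the values of $(\rho u)^\varepsilon$. The latter function is continuous in time and starts from $(\rho_0u_0)^\varepsilon$.

Consequently,

$$
\Big|\Big[\int\Psi\big(\rho^\varepsilon,(\rho u)^\varepsilon\big)\Big]_0^t+\int_0^t\!\!\int\big(\Phi''(f_\varepsilon)X_\varepsilon\big):Y_\varepsilon\Big|\le\frac{CL}n .
$$

Let $\varepsilon\to0$. The endpoint terms converge by the bound $\Psi\le L|\xi|$ and generalized dominated convergence. The double integral converges by Step 3, since the limits of $X_\varepsilon$ and $Y_\varepsilon$ vanish on $\{\rho=0\}$. For a.e. $t$ we get

$$
\Big|\Big[\int\rho\,\Phi(u)\Big]_0^t+\int_0^t\!\!\int\big(\Phi''(\varphi_n(u))\sqrt\rho\,G_n\big):F_n\Big|\le\frac{CL}n .
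$$

Let $n\to\infty$, and then $L\to\infty$. The second integrand is dominated by $C\sqrt\rho\,|G||F|\in L^1_{t,x}$. As $L\to\infty$, we have $\Phi''\to\mathrm{Id}$ and $\Phi(\xi)\to|\xi|^2/2$, with $0\le\Phi(\xi)\le|\xi|^2/2$. Hence

$$
\Big[\int\tfrac12\rho|u|^2\Big]_0^t=-\int_0^t\!\!\int\big(\mathbb S(\rho,G):G-p(\rho)\operatorname{tr}G\big).
$$

Adding (16) proves the theorem. ∎
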